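\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Iter}{\mathrm{Iter}}
\newcommand{\BSL}{\mathrm{BSL}}

\title{Determinizing Bounded Parikh Automata\\ by Counting Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cadilhac, Finkel, and McKenzie proved that a bounded language accepted by a
  Parikh automaton is accepted by a deterministic one, and is even a finite
  union of languages of flat deterministic ones.  We give a short proof.  In
  a deterministic finite automaton with a bounded language, an accepting path
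  is determined by how often it uses each transition.  It follows that
  \emph{any} deterministic finite automaton for a bounded superset of the
  given language can serve, unchanged, as the underlying automaton.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}  The subset construction does not extend to automata
with counters, because two runs on the same word may reach the same state
with different counter values.  Determinizing such an automaton therefore
seems to call for a way of storing and merging the values of several runs.
For Parikh automata with a bounded language, we show that none of these
values has to be stored.

\paragraph{Context.}  A Parikh automaton (PA), as defined by Klaedtke and
Rue\ss~\cite{KR03}, adds up vectors along a run and tests at the end whether
the sum lies in a semilinear set.  Deterministic PA are weaker than PA in
general.  Cadilhac, Finkel, and McKenzie~\cite{CFM11} (journal
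version~\cite{CFM12}) showed that the gap disappears for bounded languages,
that is, for subsets of sets of the form $w_1^*\cdots w_n^*$, and that finite
unions of flat deterministic automata suffice.

The proof in~\cite{CFM11}, which is the text we compare with, goes through
several models.  The PA is first replaced by a canonical automaton with
$\eps$-transitions, whose constraint does not distinguish runs with the same
label.  That automaton is simulated by a deterministic one with affine
counter updates, whose matrices generate a finite monoid.  Finally, the runs
of the affine automaton are put in a normal form, and the matrices are
eliminated by unrolling each cycle according to the period of its matrix.

\paragraph{Bounded languages and flat automata.}  Bounded languages go back
to Ginsburg and Spanier~\cite{GS64}, and the shape of their finite automata
is well understood~\cite{GS66,SYZS92,KRS07}.  Describing a run of a flat
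system by its numbers of loop iterations is a standard device in
verification~\cite{DFGD10,DDS12}.  Ibarra and Seki~\cite{IS12} determinized
reversal-bounded counter machines with a bounded language.  Their
deterministic model is strictly stronger than deterministic PA~\cite{CFM12a},
so their statement does not give that of~\cite{CFM11}.  Later work such
as~\cite{CDIM21,BDG23} cites these determinization theorems.

\paragraph{Our contribution.}  We prove the theorem of~\cite{CFM11}, flatness
included, with no intermediate model.  Given a PA language $L \subseteq
w_1^*\cdots w_n^*$, take a deterministic finite automaton for $w_1^*\cdots
w_n^*$, and \emph{define} the constraint to be the set of transition counts
of its runs on the words of $L$.  This set is semilinear by a product
construction (Lemma~\ref{lem:semi}).  It lets no other word through, because
the counts determine the run (Lemma~\ref{lem:counts}).  For flatness, the same
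argument is applied to finitely many flat automata that cover $w_1^*\cdots
w_n^*$ (Lemma~\ref{lem:cover}).

The ingredients are classical.  We credit each one where it appears and prove
it in full.  What is new, as far as we know, is that they suffice for the
theorem.

\section{Preliminaries}\label{sec:prelim}

Let $\N = \{0,1,2,\ldots\}$.  A subset of $\N^d$ is \emph{semilinear} if it
is a finite union of sets $\bar c + \N\bar p_1 + \cdots + \N\bar p_k$ with
$\bar c, \bar p_1, \ldots, \bar p_k \in \N^d$.  (We allow $d=0$, in which
case $\N^d$ is a single point.)  It is immediate that Cartesian products of
semilinear sets, and their images under additive maps $\N^d \to \N^e$, are
semilinear.  The \emph{Parikh image} $\Phi(w) \in \N^\Gamma$ of a word $w$
over a finite alphabet $\Gamma$ lists the number of occurrences of each
letter in $w$.  Apart from the subset construction for finite automata, we
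use only two results without proof:
\begin{itemize}
\item[(F1)] the Parikh image of a regular language is
  semilinear~\cite{Par66};
\item[(F2)] the intersection of two semilinear subsets of $\N^d$ is
  semilinear~\cite{GS64}.
\end{itemize}

A language $L$ is \emph{bounded} if $L \subseteq w_1^*\cdots w_n^*$ for some
nonempty words $w_1, \ldots, w_n$, $n \geq 1$.  As in~\cite{CFM11}, such a
sequence is called a \emph{socle} of $L$.  The class $\BSL$ consists of the
languages $L$ having a socle for which the set
$\Iter(L) = \{(i_1, \ldots, i_n) \mid w_1^{i_1}\cdots w_n^{i_n} \in L\}$ is
semilinear.

An \emph{automaton} $A = (Q, \Sigma, \delta, q_0, F)$ is a finite automaton
with transitions $\delta \subseteq Q \times \Sigma \times Q$, initial state
$q_0$, and final states $F$.  Paths are words over $\delta$, and there is an
empty path at each state.  A path $\pi$ has a label $\mu(\pi) \in \Sigma^*$,
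and its Parikh image $\Phi(\pi) \in \N^\delta$ counts its transitions.  We
write $\Run(A)$ for the set of \emph{accepting} paths, those from $q_0$ to a
state of $F$, and put $L(A) = \mu(\Run(A))$.  The automaton is
\emph{deterministic} if distinct transitions leaving the same state carry
distinct letters.  Distinct paths from $q_0$ then have distinct labels.

A \emph{loop at $q$} is a nonempty path from $q$ to $q$ that does not visit
$q$ in between.  Every path from $q$ to $q$ is a product of zero or more
loops at $q$.

An automaton is \emph{flat} if it consists of a path through distinct states
$q_0, \ldots, q_m$, with $q_0$ initial and $q_m$ the only final state,
together with at most one simple cycle attached to each $q_i$, whose other
states are fresh.  The definition in~\cite{CFM11} also lets a cycle share a
segment with the path.  Our flat automata are thus flat in that sense too.

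\section{Parikh automata and constraints on transitions}

\begin{definition}[Parikh automaton~\cite{KR03}]
  A \emph{PA} is a pair $(P, C)$, where $P$ is an automaton over $\Sigma
  \times D$ for some finite $D \subseteq \N^d$, and $C \subseteq \N^d$ is
  semilinear.  It accepts $a_1\cdots a_m$ if $P$ accepts some word $(a_1,
  \bar v_1)\cdots(a_m, \bar v_m)$ with $\bar v_1 + \cdots + \bar v_m \in C$.
  It is a \emph{DetPA} if, for each state and each $a \in \Sigma$, at most
  one transition with label in $\{a\} \times D$ leaves that state.
\end{definition}

\begin{definition}[Constrained automaton~\cite{CFM11,CFM12a}]
  A \emph{CA} is a pair $(A, C)$, where $A$ is an automaton with transition
  set $\delta$ and $C \subseteq \N^\delta$ is semilinear.  It accepts
  \[
    L(A, C) = \{\mu(\pi) \mid \pi \in \Run(A),\ \Phi(\pi) \in C\}.
  \]
  We call it a \emph{DetCA} when $A$ is deterministic, and \emph{flat} when
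  $A$ is flat.
\end{definition}

A DetCA becomes a DetPA with the same language when each transition $t = (q,
a, q')$ is replaced by $(q, (a, \Phi(t)), q')$.

For an automaton $A$ and a language $L$ over the same alphabet, put
\[
  C_A(L) = \{\Phi(\pi) \mid \pi \in \Run(A),\ \mu(\pi) \in L\}.
\]
The next lemma is an instance of the closure and semilinearity properties of
PA from~\cite{KR03}.  It is the only step of the determinization that looks
at the given PA.

\begin{lemma}\label{lem:semi}
  If $L$ is a PA language, then $C_A(L)$ is semilinear for every automaton
  $A$.
\end{lemma}
\begin{proof}
  Let $(P, C)$ be a PA for $L$, with $P$ over $\Sigma \times D$, and let
  $\delta$ be the transition set of $A$.  Form the product automaton over the
  alphabet $\delta \times D$.  It has a transition from $(q, p)$ to $(q',
  p')$ labeled $(t, \bar v)$ whenever $t = (q, a, q') \in \delta$ and $(p,
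  (a, \bar v), p')$ is a transition of $P$.  A pair is initial (final) if
  both of its components are.  This automaton accepts $(t_1, \bar v_1)\cdots
  (t_m, \bar v_m)$ iff $t_1\cdots t_m \in \Run(A)$ and $P$ accepts
  $(\mu(t_1), \bar v_1)\cdots(\mu(t_m), \bar v_m)$.

  Let $S$ be the set of pairs $(\Phi(t_1\cdots t_m),\ \bar v_1 + \cdots +
  \bar v_m)$ given by the accepted words.  It is the image under an additive
  map of the Parikh image of a regular language, so it is semilinear by~(F1).
  Now $C_A(L)$ is the projection of $S \cap (\N^\delta \times C)$ onto
  $\N^\delta$, which is semilinear by~(F2).
\end{proof}

\section{Bounded Parikh languages are the bounded semilinear ones}

Unlike the proof in~\cite{CFM11}, our determinization does not rely on the
following characterization.  We include it so that both results of that paper
are covered.  The idea of the proof is the same as there.

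\begin{theorem}[\cite{CFM11}]\label{thm:bsl}
  A language is a bounded PA language iff it belongs to $\BSL$.
\end{theorem}
\begin{proof}
  Let $L$ have socle $w_1, \ldots, w_n$.  Let $N$ be the automaton with final
  states $1, \ldots, n$ and initial state $1$ that has, for all $i \leq j$, a
  path labeled $w_j$ from $i$ to $j$ through fresh nonfinal states.  Let $h$
  be the additive map for which the $j$-th entry of $h(\Phi(\pi)) \in \N^n$
  is the number of transitions of $\pi$ that enter state $j$.  Every $(i_1,
  \ldots, i_n)$ equals $h(\Phi(\pi))$ for exactly one $\pi \in \Run(N)$, and
  this path is labeled $w_1^{i_1}\cdots w_n^{i_n}$.

  Hence $\Iter(L) = h(C_N(L))$, which by Lemma~\ref{lem:semi} is semilinear
  if $L$ is a PA language.  Conversely, if $\Iter(L)$ is semilinear, attach
  the vector $h(\Phi(t))$ to each transition $t$ of $N$.  With constraint
  $\Iter(L)$, this is a PA for $L$.
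\end{proof}

\section{Counting transitions determinizes bounded Parikh automata}

\begin{theorem}[\cite{CFM11}]\label{thm:main}
  Every bounded PA language is the language of a DetCA, and is a finite union
  of languages of flat DetCA.  In particular, PA and DetPA accept the same
  bounded languages.
\end{theorem}
\begin{proof}
  Let $L$ be a PA language contained in $R = w_1^*\cdots w_n^*$, and let $A$
  be any deterministic automaton with a bounded language.  By
  Lemma~\ref{lem:semi}, $(A, C_A(L))$ is a DetCA.  We claim that
  \begin{equation}\label{eq:main}
    L(A, C_A(L)) = L \cap L(A).
  \end{equation}
  The inclusion $\supseteq$ holds by the definition of $C_A(L)$.  For the
  other one, let $\pi \in \Run(A)$ with $\Phi(\pi) \in C_A(L)$.  Then
  $\Phi(\pi) = \Phi(\pi')$ for some $\pi' \in \Run(A)$ with $\mu(\pi') \in
  L$.  Lemma~\ref{lem:counts}(b) below gives $\pi = \pi'$, so $\mu(\pi) \in
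  L \cap L(A)$.

  If $A$ is a deterministic automaton for the regular language $R$,
  then~\eqref{eq:main} gives a DetCA, hence a DetPA, for $L$.  Moreover, by
  Lemma~\ref{lem:cover} below, $R = L(B_1) \cup \cdots \cup L(B_r)$ for some
  flat deterministic automata $B_j$.  Their languages are contained in $R$,
  so~\eqref{eq:main} applies to each of them, and
  \[
    L = \bigcup_{j=1}^r \bigl(L \cap L(B_j)\bigr)
      = \bigcup_{j=1}^r L\bigl(B_j, C_{B_j}(L)\bigr). \qedhere
  \]
\end{proof}

The two remaining lemmas concern ordinary finite automata.  Part~(a) of the
first one and its counting proof are classical; see~\cite{SYZS92}
and~\cite[Lemma~3]{KRS07}.  Part~(b) is a form of the description of runs by
iteration counts used for flat systems~\cite{DFGD10,DDS12}.

\begin{lemma}\label{lem:counts}
  Let $A$ be a deterministic automaton with a bounded language.
  \begin{itemize}
  \item[(a)] There is at most one loop at any state that lies on an accepting
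    path.
  \item[(b)] Two accepting paths with the same Parikh image are equal.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a) Let $\rho\sigma$ be an accepting path, where $\rho$ ends in $q$, and
  suppose that $\alpha \neq \beta$ are loops at $q$.  A loop ends at its
  first return to $q$, so neither of them is a prefix of the other.  Thus
  $\alpha\beta$ and $\beta\alpha$ are distinct paths of equal length.  For
  each $k$, the set $\rho\{\alpha\beta, \beta\alpha\}^k\sigma$ therefore
  consists of $2^k$ accepting paths of length $\ell = |\rho\sigma| +
  k|\alpha\beta|$.  Their labels are distinct because $A$ is deterministic.
  But if $w_1, \ldots, w_n$ is a socle of $L(A)$, then $L(A)$ has at most
  $(\ell+1)^n$ words of length $\ell$, since each of them is
  $w_1^{i_1}\cdots w_n^{i_n}$ with all exponents at most $\ell$.  This is a
  contradiction for large $k$.

  (b) Suppose that two distinct accepting paths have the same Parikh image.
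  They have the same length, so they can be written $\rho t\sigma$ and $\rho
  t'\sigma'$, where $t \neq t'$ are transitions leaving the same state $q$.
  Since $\Phi(t\sigma) = \Phi(t'\sigma')$, the transition $t'$ occurs in
  $\sigma$ and the transition $t$ occurs in $\sigma'$.  So both $t\sigma$ and
  $t'\sigma'$ return to $q$.  Cutting them at their first return gives two
  loops at $q$, one starting with $t$ and the other with $t'$.  This
  contradicts~(a).
\end{proof}

Bounded regular languages are known to be finite unions of sets
$x_0y_1^*x_1\cdots y_k^*x_k$~\cite{SYZS92}.  In~\cite{CFM11}, a deterministic
version is obtained by rewriting expressions with a minimal number of stars.
We use instead the usual removal of cycles from a path
(compare~\cite[Lemma~4]{KRS07}).  When it is carried out from the \emph{end}
of the path, the result is already deterministic.

\begin{lemma}\label{lem:cover}
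  Let $A$ be a deterministic automaton with a bounded language.  Then $L(A)$
  is a finite union of languages of flat deterministic automata.
\end{lemma}
\begin{proof}
  Every path $\pi$ from $q_0$ has a factorization
  \[
    \pi = \gamma_0\, t_1\, \gamma_1 \cdots t_m\, \gamma_m \qquad (m \geq 0)
  \]
  in which $t_i$ is a transition from $q_{i-1}$ to a state $q_i$ that $\pi$
  \emph{has not visited earlier}, and $\gamma_i$ is a possibly empty path
  from $q_i$ to $q_i$.  Indeed, if $\pi$ ends in $q_0$, take $m = 0$.
  Otherwise write $\pi = \pi' t\gamma$, where $t$ is the step at which $\pi$
  first enters its last state, and factorize the shorter path $\pi'$ by
  induction.  The states $q_0, \ldots, q_m$ are distinct, so $m$ is less than
  the number of states of $A$.

  Now let $\pi$ be accepting.  By Lemma~\ref{lem:counts}(a), each nonempty
  $\gamma_i$ is a power of the unique loop $\lambda_i$ at $q_i$.  Let $B_\pi$
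  consist of the path $t_1\cdots t_m$, with $q_0$ initial and $q_m$ final,
  and, for each $i$ with $\gamma_i \neq \eps$, a cycle labeled
  $\mu(\lambda_i)$ attached to $q_i$ through fresh states.  Then $B_\pi$ is
  flat and accepts $\mu(\pi)$.  Its accepting paths are copies of accepting
  paths of $A$, so $L(B_\pi) \subseteq L(A)$.  Hence $L(A)$ is the union of
  the languages $L(B_\pi)$.  Only finitely many automata arise, because
  $B_\pi$ depends only on $t_1\cdots t_m$ and on the set $\{i \mid \gamma_i
  \neq \eps\}$.

  It remains to check that $B_\pi$ is deterministic.  A state with more than
  one outgoing transition is some $q_i$ with $i < m$ and $\gamma_i \neq
  \eps$.  It has exactly two, which carry the letters of $t_{i+1}$ and of the
  first transition of $\gamma_i$.  The latter two transitions both leave
  $q_i$ in $A$, and they are distinct because $\gamma_i$ does not visit
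  $q_{i+1}$.  As $A$ is deterministic, their letters differ.
\end{proof}

\section{Discussion}

The proof gives more than Theorem~\ref{thm:main} states.  The underlying
automata, flat or not, depend only on the socle, and the language $L$ affects
only the constraints.  In particular, every PA language contained in
$w_1^*\cdots w_n^*$ is accepted by the minimal deterministic automaton of
$w_1^*\cdots w_n^*$ under a suitable constraint.

Boundedness is exactly what this requires.  Suppose that $A$ is deterministic
and that every one-word subset of $L(A)$ has the form $L(A, C)$.  Two loops
$\alpha \neq \beta$ at a state of an accepting path would give accepting
paths $\rho\alpha\beta\sigma$ and $\rho\beta\alpha\sigma$ with distinct
labels and equal Parikh images, which no constraint separates.  So $A$
satisfies the conclusion of Lemma~\ref{lem:counts}(a).  The proof of
Lemma~\ref{lem:cover} uses boundedness only through this conclusion.  Thus
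$L(A)$ is a finite union of languages of flat automata, and is bounded.

Finally, the only property of PA languages that we used is that $\Run(A) \cap
\mu^{-1}(L)$ has a semilinear Parikh image.  The same proof therefore applies
to the bounded languages of any class that has semilinear Parikh images and
is closed under inverse morphisms and intersection with regular languages,
such as the context-free languages.  For deterministic reversal-bounded
counter machines, a statement of this kind is proved in~\cite{CDIM21} by
means of~\cite{IS12}.

\end{document}
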